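\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cl}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\numberwithin{equation}{section}

\begin{document}

\title[Cameron-Liebler line classes]{Cameron-Liebler line classes with parameter $\frac{(q+1)^2}{3}$: optimality, uniqueness and an extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q\equiv2\pmod3$, Feng, Momihara, Rodgers, Xiang and Zou obtained a Cameron-Liebler line class of $\PG(3,q)$ with parameter $(q+1)^2/3$ from the orbits of a cyclic group $C$ of order $q^2+q+1$. For every prime power $q$, we characterize all $C$-invariant classes by explicit congruences on subsets of $\F_q^*$. We deduce that every nontrivial such class has parameter at least $(q+1)^2/3$, and that up to trivial changes theirs is the only one with parameter below $q^2/2-O(q^{15/8})$. We also extend the construction to all prime powers, at the cost of repeating two lines.
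\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^n$ with $p$ prime. A {\it spread} of $\PG(3,q)$ is a partition of the point set into lines. A set of lines having exactly $x$ members in each spread is a {\it Cameron-Liebler line class with parameter $x$}, or briefly a {\it class}. The {\it trivial} classes are the empty set, the lines on a point, the lines in a plane, a disjoint union of these two, and the complements of these sets.

The notion comes from the work of Cameron and Liebler \cite{CL} on orbits of collineation groups. Drudge \cite{D} found a nontrivial class for $q=3$, and Govaerts and Penttila \cite{GP} found one for $q=4$. Infinite families with $x=(q^2+1)/2$ and $x=(q^2-1)/2$ appear in \cite{BD} and \cite{DDMR,FMX}, respectively. Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ} obtained $x=(q+1)^2/3$ for $q\equiv2\pmod3$. Recently Xiang, Yan and Zou \cite{XYZ1} obtained $x=(q+1)(q-2)/2$ for odd powers of $2$, and $x=(q+1)(q-3)/2$ for $q\equiv3,11\pmod{12}$. They also proved that nontrivial classes satisfy $x>0.19(q+1)^2$ \cite{XYZ2}.

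Of these families, only that of \cite{FMRXZ} has $x/q^2$ bounded away from $1/2$. One would like to know whether its parameter can be lowered, whether other limits of $x/q^2$ occur, and whether the condition on $q$ is needed. The constructions in \cite{DDMR,FMX,FMRXZ,XYZ1} all use the same cyclic group $C$ of order $q^2+q+1$, and we answer the three questions for this group (Theorem~\ref{main}). For every $q$, a nontrivial $C$-invariant class has
\[x\ge (q+1)^2/3.\]
If $x<q^2/2-cq^{15/8}$, with $c$ an absolute constant, then $q\equiv2\pmod3$ and the class is that of \cite{FMRXZ}, up to equivalence and the addition of a trivial class. We list all $C$-invariant classes when $q$ is a power of $4$ or $p\equiv1\pmod3$.

The construction itself nearly survives for the other residues of $q$ once the group is changed. We obtain a multiset meeting each spread in $q(q+2)/3$ or $(q-1)(q+3)/3$ lines, in which at most two lines are repeated (Theorem~\ref{allq}). For $q=3,4$ no line is repeated, and we recover the parameters of \cite{D,GP}.

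Our main tool is a bijection between $C$-invariant classes and subsets of $\F_q^*$ whose character sums have prescribed divisibility by $p$. The closest earlier work is \cite{XYZ1}. There, weights depending on a norm are summed along lines, and two moments show that these sums are $0$ or $1$ provided that they are integers. We use the same device, and determine exactly when integrality holds. The lower bound then follows from Newton's identities, as in the bound of Roth and Siegel \cite{RS} for the Lee metric.

Section 2 contains background. The construction for all $q$ is in Section 3. The main theorem is stated in Section 4 and proved in Section 5, apart from a computation with Gauss sums given in the Appendix.

\section{Preliminaries}

Put $\theta=q^2+q+1$ and $K=\F_{q^3}$. All implied constants are absolute.

\subsection{Line classes and weights}
For a function $\varphi$ on points and a subspace $U$, write $\varphi(U)=\sum_{P\in U}\varphi(P)$.

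\begin{result}[\cite{CL,P}]\label{weights}
A set of lines is a class if and only if its characteristic function is $\ell\mapsto\varphi(\ell)$ for a rational-valued $\varphi$. This weight function $\varphi$ is unique, and $x=\sum_P\varphi(P)$.
\end{result}

\begin{result}[\cite{GM}]\label{modular}
If a class with parameter $x$ has $m$ lines on some point or in some plane, then $\binom x2+m(m-x)\equiv0\pmod{q+1}$.
\end{result}

For any $\varphi$ with total sum $s$ and any plane $\sigma$, double counting gives
\begin{align}
\sum_\ell\varphi(\ell)&=\theta s,&\sum_\ell\varphi(\ell)^2&=(q^2+q)\sum_P\varphi(P)^2+s^2,\label{space}\\
\sum_{\ell\subset\sigma}\varphi(\ell)&=(q+1)\varphi(\sigma),&\sum_{\ell\subset\sigma}\varphi(\ell)^2&=q\sum_{P\in\sigma}\varphi(P)^2+\varphi(\sigma)^2.\label{plane}
\end{align}

\subsection{Gauss sums}
We refer to \cite{BEW} for Gauss sums $G_q(\chi)$ and Jacobi sums $J(\chi,\chi')$. For a character $\chi$ of $\F_q^*$ put $\widehat w(\chi)=\sum_{\alpha\ne0}w(\alpha)\chi(\alpha)$. The quadratic character is $\eta$; terms involving it are omitted when $q$ is even.

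Embed the algebraic numbers in $\overline{\mathbb Q}_p$. Let $v$ be the valuation with $v(p)=1$, and let $\omega$ be the Teichm\"uller character. With $\langle\cdot\rangle$ denoting the fractional part, put for $\chi=\omega^k$
\[\mu_i(\chi)=\langle p^ik/(q-1)\rangle\quad(i\in\mathbb Z/n),\qquad n_\chi(a,b)=|\{i:a<\mu_i(\chi)<b\}|.\]

\begin{result}[Stickelberger]\label{stick}
For $\chi=\omega^k$ with $0\le k<q-1$, we have $v(G_q(\bar\chi))=\sum_i\mu_i(\chi)$. This equals the base $p$ digit sum of $k$ divided by $p-1$.
\end{result}

If $\chi,\chi',\chi\chi'\ne1$, then $J(\chi,\chi')=G_q(\chi)G_q(\chi')/G_q(\chi\chi')$ has absolute value $\sqrt q$, and
\begin{equation}\label{jac}
v(J(\bar\chi,\bar\chi'))=\sum_i\lfloor\mu_i(\chi)+\mu_i(\chi')\rfloor.
\end{equation}
Since $J(\eta,\eta)=\pm1$, it follows that $v(J(\bar\chi,\bar\chi))=n_\chi(\frac12,1)$ for every $\chi\ne1$.

\subsection{Cubic polynomials over $\F_q$}
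Let $E$ be one of the $\F_q$-algebras $K$ and $K'=\F_q\times\F_{q^2}$, with trace $\Tr$ and norm $\N$. For $\beta\in\F_q^*$, let $M_E(\beta)$ be the number of $u\in E$ with $\Tr(u)=1$ and $\N(u)=\beta$.

\begin{lemma}\label{M}
We have $M_K(\beta)=q+O(\sqrt q)$ and $M_K(\beta)+M_{K'}(\beta)=2q+1$. If $p\neq3$, then $3\mid M_K(\beta)$ for $\beta\ne1/27$, while $M_K(1/27)$ is $q$ or $q+2$ according as $q\equiv1$ or $2\pmod3$.
\end{lemma}
\begin{proof}
The number $M_K(\beta)$ counts the points of the projective curve $\N(u)=\beta\Tr(u)^3$, which over $\overline{\F}_q$ is $u_1u_2u_3=\beta(u_1+u_2+u_3)^3$. A linear component would meet the three coordinate lines on $u_1+u_2+u_3=0$, and so would be that line, which is not a component. The Hasse-Weil bound gives the first claim.

For $e\in\F_q$, consider $X^3-X^2+eX-\beta$. Add the number of its distinct roots in $\F_q$ to the numbers of elements of $K$ and of $K'$ having it as characteristic polynomial. For each factorization type the total is $3$. Each element of $\F_q^*$ is a root for exactly one $e$, so summing over $e$ gives the second claim.

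The Frobenius map fixes an element counted by $M_K(\beta)$ only if that element is $1/3$. This gives the divisibility. For $\beta=1/27$ write $u=(1+z)/3$. The conditions become $\Tr(z)=0$ and $\Tr(z^{q+1})+\N(z)=0$. Each of the $q+1$ one-dimensional subspaces $\F_qz$ of trace zero contains one nonzero solution, unless $z^3\in\F_q$, when it contains none. There are two such exceptions if $q\equiv1\pmod3$ and none otherwise.
\end{proof}

We need the following form of the Chebotarev theorem \cite[Section 6.4]{FJ}.

\begin{result}\label{cheb}
Consider a bounded number of polynomials in $\F_q[t,\alpha]$ of bounded degree, separable in $t$. Let $\Phi$ be the Frobenius coset of the geometric Galois group of their joint splitting field over $\F_q(\alpha)$. For uniform $\alpha\in\F_q^*$, their numbers of roots in $\F_q$ have, up to $O(q^{-1/2})$, the same joint distribution as the numbers of roots fixed by a uniform element of $\Phi$.
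\end{result}

\section{A construction for every $q$}

The case $q\equiv2\pmod3$ of the next theorem is the main theorem of \cite{FMRXZ}. We include it because the description given here is needed in Section 5.

\begin{theorem}\label{allq}
For every prime power $q$ there is a multiset of lines of $\PG(3,q)$ with exactly $x$ members in each spread, where
\[x=\frac{q(q+2)}3,\quad\frac{(q-1)(q+3)}3\quad\text{or}\quad\frac{(q+1)^2}3\]
according as $q\equiv0,1$ or $2\pmod3$. In the last case it is a set. In the other cases two lines have multiplicity $\lfloor q/3\rfloor$ and no other line is repeated.
\end{theorem}
\begin{proof}
We choose integer weights $\lambda(P)$ on points and $\lambda^*_\sigma$ on planes, with totals $s$ and $s^*$. The line $\ell$ receives the multiplicity $(Z(\ell)-1)/3$, where
\[Z(\ell)=\lambda(\ell)+\sum_{\sigma\supset\ell}\lambda^*_\sigma .\]
A spread has one line on each point and one in each plane, so $3x=s+s^*-q^2-1$. We must show that $Z\in\{1,4\}$ away from the exceptional lines. Unspecified weights are $0$.

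First let $p\ne3$. Take $E=K$ if $q\equiv2\pmod3$ and $E=K'$ otherwise. Write points as $(u_0;u)$ with $u_0\in\F_q$, $u\in E$, and let $[b_0;b]$ be the plane $\Tr(bu)=b_0u_0$. Give weight $1$ to the points with $\N(u)=u_0^3$ and the planes with $27\N(b)=b_0^3$. If $E=K'$, change the weights of $(0;(1,0))$ and $[0;(1,0)]$ to $-1$. There are $\theta$ weighted points and $\theta$ weighted planes, and $s=s^*$. Counting gives
\begin{equation}\label{Zmod}
qZ(\ell)=\sum_{\sigma\supset\ell}(\lambda(\sigma)+q\lambda^*_\sigma)-s.
\end{equation}
With $I=\sum_\sigma\lambda(\sigma)\lambda_\sigma^*$, equation \eqref{space} and its dual give
\begin{equation}\label{Zsum}
\sum_\ell(Z-1)(Z-4)=2(\theta-1)\theta+2s^2+2(q+1)I-10s\theta+4\theta(q^2+1).
\end{equation}

{\it Case $q\equiv2\pmod3$.} Here $s=\theta$. Also $\lambda([1;b])=M_K(\N(b))$ for $b\ne0$, $\lambda([0;b])=q+1$ and $\lambda([1;0])=0$. By Lemma~\ref{M}, each summand in \eqref{Zmod} is divisible by $3$, so $Z\equiv1\pmod3$. Thus $(Z-1)(Z-4)\ge0$. Since $I=\theta(q+2)$, the sum \eqref{Zsum} is $0$, and $Z\in\{1,4\}$.

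{\it Case $q\equiv1\pmod3$.} Write $u=(u_1,u_2)$ and $b=(b_1,b_2)$. Let $L$ be the line $u_0=u_1=0$ and $L'$ the line $u_2=0$. The points of weight $1$ are those of $L$ and $q^2-1$ points with $u_0\neq0$, so $s=\theta-2$. The values $\lambda([b_0;b])$ are as follows.
\[\begin{array}{c|cccc}
&b_1b_2\ne0&b_1=0\ne b_2&b_2=0\ne b_1&b=0\\\hline
b_0=1&M_{K'}(\N(b))+1&q&2q+2&q\\
b_0=0&\equiv1\ (\mathrm{mod}\ 3)&q-1&q+1&
\end{array}\]
For the lower left entry, note that cube roots of unity act freely on the weighted points of the plane with $u_0=1$. By Lemma~\ref{M}, each summand in \eqref{Zmod} is $1$ modulo $3$, so again $Z\equiv1\pmod3$. Moreover $I=(q^2-1)(q+2)+(q+1)(q-1)-(q+1)$, and \eqref{Zsum} equals $2(q-1)(q-4)$. As $Z(L)=Z(L')=q$, these two lines account for the whole sum.

{\it Case $p=3$.} Fix a nonsquare $\nu$ and use affine coordinates $(X,Y,W)$. Let $S$ be the surface $W=X^3+X^2-\nu Y^2$. Its tangent planes are the planes $W=aX+bY+c$ with $c+a^3+a^2-b^2/\nu=0$. Let $L$ and $L'$ be the lines at infinity of the planes $X=0$ and $Y=0$, and let $V=L\cap L'$. Give weight $1$ to the points of $S$ and of $L\setminus\{V\}$, to the tangent planes, and to the planes $Y=\text{const}$. Give weight $2$ to $V$ and $-1$ to the plane at infinity. Then $s+s^*=2q^2+2q+1$.

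Directly, $Z=4$ on affine lines through $V$, $Z(L)=Z(L')=q+1$, and $Z=1$ on the other lines at infinity. The maps
\[(X,Y,W)\mapsto(X+r,\ Y+t,\ W+2rX-2\nu tY+r^3+r^2-\nu t^2)\]
preserve the weights. Since $X^2-\nu Y^2$ is anisotropic, they carry any remaining line to one of the form $\{(\tau d_1,\tau d_2,c):\tau\in\F_q\}$, with $e=d_1^2-\nu d_2^2\ne0$. For this line, $Z$ is the total number of distinct roots in $\PG(1,q)$ of the two cubics
\[d_1^3\tau^3+e\tau^2-c\qquad\text{and}\qquad d_2^3\tau^3-(e/\nu)\tau^2+c.\]
If $c=0$, each has two roots. Otherwise exactly one of the discriminants $e^3c$ and $(e/\nu)^3c$ is a square. Then one cubic has one root and the other has zero or three.
\end{proof}

\section{Line classes invariant under $C$}

Regard $K$ as the affine part of $\PG(3,q)$, with origin $O$ and plane at infinity $\pi$. The group $K^*$ acts by multiplication, and $C$ is its subgroup of elements of norm $1$. Call a line {\it generic} if it neither contains $O$ nor lies in $\pi$. Such a line has affine part $d(z+\F_q)$ with $d\in K^*$ and $z\in K\setminus\F_q$. The generic lines form $q+1$ regular orbits of $K^*$. A $C$-invariant class is {\it reduced} if all its lines are generic.

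\begin{lemma}\label{reduce}
A $C$-invariant class contains all or none of the lines on $O$, and all or none of the lines in $\pi$. Hence its generic lines form a reduced class.
\end{lemma}
\begin{proof}
Let $\varphi$ be its weight function. For generic $\ell$, the sum $\sum_{d\in K^*}\varphi(d\ell)$ equals $q\sum_{u\in K^*}\varphi(u)+(q-1)\varphi(\pi)$. It is thus independent of $\ell$, and by $C$-invariance it is $j\theta$ for an integer $j$. So $x=(q+1)j+(m_1+m_2)/\theta$, where $m_1$ and $m_2$ count the lines of the class on $O$ and in $\pi$.

On each of these two line sets, $C$ has $\gcd(3,q-1)$ orbits of equal size. If the lemma fails, then $q\equiv1\pmod3$, $\{m_1,m_2\}=\{\theta/3,2\theta/3\}$ and $x\equiv1\pmod{q+1}$. Multiplying Result~\ref{modular} for $m=\theta/3$ by $18$ gives $q+1\mid4$, a contradiction.
\end{proof}

We call $B\subseteq\F_q^*$ {\it admissible} if
\begin{enumerate}
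\item[(A1)] $\sum_{b\in B}\chi(b)=0$ for every character $\chi$ of order $2$ or $3$;
\item[(A2)] $v\big(\sum_{b\in B}\chi(b)\big)\ge n_\chi(\frac12,\frac23)$ for every character $\chi$.
\end{enumerate}
For prime $q$, (A2) says that $\sum_{b\in B}b^k=0$ in $\F_q$ whenever $\frac12<\frac k{q-1}<\frac23$. Put
\[g_B(y)=\frac1q\Big(|B|-|\{(b,t)\in B\times\F_q:bt(1-t)=y\}|\Big),\qquad y\in\F_q,\]
and let $\cl_B$ be the set of lines $\ell$ with $\sum_{u\in\ell\cap K}g_B(\N(u))=1$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $q=p^n$ be any prime power.
\begin{enumerate}[\rm(i)]
\item The map $B\mapsto\cl_B$ is a bijection from the admissible sets to the reduced classes, and $\cl_B$ has parameter $(q+1)|B|$.
\item Every nontrivial $C$-invariant class has parameter $x\ge(q+1)^2/3$.
\item Let $q$ be a power of $4$, or let $p\equiv1\pmod3$. Apart from $\emptyset$ and $\F_q^*$, there are no admissible sets unless $q\equiv1\pmod4$. In that case they are the unions of two consecutive cosets of the fourth powers.
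\item There is an absolute constant $c$ with the following property. If a nontrivial $C$-invariant class has $x<q^2/2-cq^{15/8}$, then $q\equiv2\pmod3$ and its generic lines form a class projectively equivalent to that of \cite{FMRXZ}.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}

\subsection{The correspondence}
For $z\in K\setminus\F_q$ put $S_z(\chi)=\sum_{t\in\F_q}\bar\chi(\N(z+t))$. The following is proved in the Appendix.

\begin{proposition}\label{val}
If $\chi^3\ne1$, then $\min_z v(S_z(\chi))=n_\chi(\frac23,1)$.
\end{proposition}

Let $\mathcal G$ be the space of $g:\F_q\to\mathbb Q$ with $\sum_tg(\alpha t^3)=0$ for all $\alpha\ne0$. Equivalently, $\sum_yg(y)=0$ and $\widehat g$ vanishes at characters of order $3$. For $g\in\mathcal G$ and $\alpha\in\F_q^*$ put
\[f(\ell)=\sum_{u\in\ell\cap K}g(\N(u)),\qquad w(\alpha)=-\sum_{t\in\F_q}g(\alpha t(1-t)),\qquad j=-qg(0).\]
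Then $f$ vanishes on nongeneric lines. Its value on $d(z+\F_q)$ depends only on $z$ and $\alpha=\N(d)$; call it $f_z(\alpha)$. We have $\widehat f_z(1)=\widehat w(1)=j$, and for $\chi\ne1$
\begin{equation}\label{mellin}
\widehat f_z(\chi)=\widehat g(\chi)S_z(\chi),\qquad\widehat w(\chi)=-\widehat g(\chi)J(\bar\chi,\bar\chi).
\end{equation}
In particular $w$ determines $g$. By Proposition~\ref{val},
\begin{equation}\label{excess}
\min_zv(\widehat f_z(\chi))=v(\widehat w(\chi))-n_\chi(\tfrac12,\tfrac23)
\end{equation}
for every $\chi$, both sides being infinite if $\chi$ has order $3$. From \eqref{space} and Parseval's identity,
\begin{equation}\label{norms}
\sum_\ell f=(q+1)\theta j,\qquad\sum_\ell f^2=(q+1)\theta q\sum_{\F_q}g^2,\qquad\sum_{\F_q^*}w^2=q\sum_{\F_q}g^2-\widehat g(\eta)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $B$ be admissible and $g=g_B$. Then $\sum g=0$, $j=|B|$, and $q\widehat g(\chi)=-J(\chi,\chi)\sum_{b\in B}\chi(b)$ for $\chi\ne1$. By (A1), $g\in\mathcal G$, $\widehat g(\eta)=0$, and $w$ is the characteristic function of $B$. By (A2) and \eqref{excess}, every $\widehat f_z(\chi)$ is $p$-integral. As $p\nmid q-1$, so is $f$. Since $qf$ is integer-valued, $f$ is integer-valued. Now \eqref{norms} gives $\sum f(f-1)=0$. Hence $f$ is the characteristic function of a reduced class with parameter $(q+1)|B|$.

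Conversely, take a reduced class with weight function $\varphi$. By \eqref{plane}, $\varphi$ vanishes on $\pi$. By uniqueness it is $C$-invariant, so $\varphi(u)=g(\N(u))$ with $g\in\mathcal G$. For a point $P$ of a plane $\sigma$, the class has $q\varphi(P)+\varphi(\sigma)$ lines on $P$ in $\sigma$. Taking $P\in\pi$ shows that $\varphi(\sigma)\in\mathbb Z$. Hence $qg$ and $qw$ are integer-valued. By \eqref{excess}, $v(\widehat w(\chi))\ge n_\chi(\frac12,\frac23)\ge0$ for all $\chi$, so $w$ is integer-valued. Finally \eqref{norms} gives $q\sum g^2=j$, and so
\[0\le\sum w(w-1)=-\widehat g(\eta)^2.\]
Thus $w$ is the characteristic function of an admissible set $B$, and $g=g_B$.
\end{proof}

\subsection{The lower bound}
Part (ii) follows from Lemma~\ref{reduce} and the case $B'=\emptyset$ of the next lemma.

\begin{lemma}\label{distance}
Distinct admissible sets satisfy $|B\triangle B'|\ge(q+1)/3$. Consequently, distinct reduced classes differ on more than a third of the generic lines.
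\end{lemma}
\begin{proof}
Let $w$ be the difference of the characteristic functions, and let $m=|B\triangle B'|$. By \eqref{norms} for $g_B-g_{B'}$, the classes differ on a proportion $m/(q-1)$ of the generic lines. So it suffices to bound $m$.

Let $p$ be odd. By (A1), the sets $U_\pm=\{\alpha:w(\alpha)\eta(\alpha)=\pm1\}$ both have size $m/2$. Put $\Sigma_k=\widehat w(\eta\omega^k)$. If $1\le k<(q-1)/6$ and $0\le i\le v(k)$, then
\[\mu_{-i}(\eta\omega^k)=\frac12+\frac{k}{p^i(q-1)}\in\Big(\frac12,\frac23\Big).\]
Hence $v(\Sigma_k/k)\ge1$ by (A2). If $k=(q-1)/6$, then $\Sigma_k=0$ by (A1). With $r=\lfloor(q-1)/6\rfloor+1$ we obtain
\[\frac{\prod_{\alpha\in U_+}(1-\omega(\alpha)T)}{\prod_{\alpha\in U_-}(1-\omega(\alpha)T)}=\exp\Big(-\sum_{k\ge1}\frac{\Sigma_k}kT^k\Big)\equiv1\pmod{(p,T^r)}.\]
So the distinct polynomials $\prod_{\alpha\in U_\pm}(1-\alpha T)\in\F_q[T]$ agree modulo $T^r$. Therefore $m/2\ge r\ge(q+1)/6$.

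Let $p=2$ and $1\le k<(q-1)/3$. For $\chi=\omega^k$ we have $0<\mu_0<\frac13$, and $\mu_{i-1}$ is always $\mu_i/2$ or $(\mu_i+1)/2$. Going backwards from $\mu_0$, the second alternative must occur by periodicity. Its first occurrence lies in $(\frac12,\frac23)$. Thus (A1) and (A2) give $\sum_{\alpha\in B\triangle B'}\alpha^k=0$ for $1\le k\le(q-1)/3$. By Vandermonde's determinant, $m\ge\lfloor(q-1)/3\rfloor+1\ge(q+1)/3$.
\end{proof}

\subsection{The case $q\equiv1\pmod3$}
\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $B$ be admissible, with $g=g_B$, $f$ and $w$ as above. Both $f_z$ and $w$ take values in $\{0,1\}$ and have sum $j$. Parseval's identity and \eqref{mellin} therefore give
\begin{equation}\label{slice}
\sum_{\chi\ne1}|\widehat g(\chi)|^2\big(|S_z(\chi)|^2-q\big)=0\qquad\text{for every }z.
\end{equation}
Let $\chi_3$ be a cubic character, and choose $z$ such that $\nu=z^3$ is a noncube of $\F_q$. Then $\N(z+t)=t^3+\nu$. For $\chi^3\ne1$ and $J_\pm=J(\bar\chi,\chi_3^{\pm1})$,
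\[S_z(\chi)=\bar\chi(\nu)\big(\chi_3(\nu)J_++\bar\chi_3(\nu)J_-\big),\qquad|S_z(\chi)|^2+|S_{z^2}(\chi)|^2=2q+|J_+-J_-|^2.\]
Adding \eqref{slice} for $z$ and $z^2$, we find that $J_+=J_-$ for every $\chi\ne1$ with $\widehat g(\chi)\ne0$.

Let $p=2$. For such $\chi$ we have $S_z(\chi)=-\bar\chi(\nu)J_+$, and \eqref{jac} yields
\[2v(S_z(\chi))=v(J_+J_-)=2n_\chi(\tfrac23,1)+n_\chi(\tfrac13,\tfrac23).\]
The last term is positive, because doubling increases a distance to $\mathbb Z$ that lies in $(0,\frac13)$. Also $v(\widehat g(\chi))\ge-n_\chi(\frac23,1)$ by Proposition~\ref{val}. Hence $v(\widehat f_z(\chi))>0$ for all $\chi\ne1$. So $f_z$ is constant modulo $2$, and $j=0$ or $q-1$.

Let $p\equiv1\pmod3$. By \eqref{jac}, $J_+=J_-$ forces $n_\chi(\frac13,\frac23)=0$. Since $g$ is rational, this holds for all characters of the same order $m\geq4$ as $\chi$. Consider the fractions $\frac12-\frac1{2m}$, $\frac12-\frac1m$ and $\frac12-\frac2m$ for $m$ odd, $4\mid m$ and $m\equiv2\pmod4$, respectively. They have denominator $m$, so $m\in\{4,6,10\}$. Thus
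\[w=\delta+w_4+\eta u,\]
where $\delta$ is constant, $w_4$ involves only characters of order $4$, and $u$ only nontrivial characters of odd order. Averaging $w^2=w$ over the cosets of the Sylow $2$-subgroup of $\F_q^*$ shows that $u^2$ is constant. There is an odd number of these cosets and $u$ has sum zero, so $u=0$. With (A1), this leaves only the listed sets. They are admissible, since $\mu_i(\chi)\in\{\frac14,\frac34\}$ when $\chi$ has order $4$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{main}(iv)]
By Lemma~\ref{reduce} we may assume that the class is $\cl_B$, with characteristic function $f$ and weight function $\varphi$. Put
\[j=|B|,\qquad h=q+1-2j,\qquad\kappa=q/h,\qquad\varepsilon=\kappa^4/\sqrt q.\]
The hypothesis gives $1\le\kappa<q^{1/8}/(2c)$. Taking $c$ large, we may assume that $q$ is large and $\varepsilon$ is small.

{\it Step 1: approximation by an incidence count.} Put $a=q\varphi$, so that the class has $(q+1)(j+a(P))$ lines on $P$. The polarity $(u_0;u)\leftrightarrow[u_0;u]$ interchanges $O$ and $\pi$ and normalizes $C$. It carries $\cl_B$ to a reduced class with the same $j$. Let $a^*(\sigma)$ be $q$ times the weight of the pole of $\sigma$ for that class. Then $\varphi(\sigma)=j+a^*(\sigma)$ and $\sum_{\sigma\supset\ell}a^*(\sigma)=qf(\ell)$. By \eqref{plane},
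\begin{equation}\label{quad}
\sum_{P\in\sigma}a(P)^2=qj(q+1-j)+qa^*(\sigma)\big(h-a^*(\sigma)\big).
\end{equation}
Summing over the planes on $\ell$ gives a form of the pattern identity of \cite{GMo}:
\begin{equation}\label{pattern}
\sum_{P\in\ell}a(P)^2+\sum_{\sigma\supset\ell}a^*(\sigma)^2=hqf(\ell)+\text{const}.
\end{equation}

For $y,\beta\in\F_q^*$, let $a_y$ be the value of $a$ on points of norm $y$, and $a^*_\beta$ the value of $a^*$ on planes $[1;b]$ with $\N(b)=\beta$. By \eqref{norms}, $\sum a_y^2=\sum(a_\beta^*)^2=j(q-j)$. For such a plane, the left side of \eqref{quad} is $\sum_yM_K(\beta y)a_y^2$. Lemma~\ref{M} gives $a_\beta^*(h-a^*_\beta)=O(q^{3/2})$. So each $a^*_\beta$, and dually each $a_y$, is within $O(\kappa\sqrt q)$ of $0$ or $h$.

The sets $A=\{y:a_y>h/2\}$ and $A^*=\{\beta:a^*_\beta>h/2\}$ have size $O(\kappa^2)$. Let $Z(\ell)$ count the points $u\in\ell$ with $\N(u)\in A$ together with the planes $[1;b]\supset\ell$ with $\N(b)\in A^*$. Define $r(u)=a(u)^2-h^21_A(\N(u))$ on $K^*$, and $r=0$ elsewhere. Then $r=O(\kappa\sqrt q\,|a|)$, so $\sum r^2=O(\kappa^2q^5)$. By \eqref{space}, $r(\ell)$ has variance $O(\kappa^2q^3)$. The same holds for planes. Dividing \eqref{pattern} by $h^2$, we obtain on generic lines
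\begin{equation}\label{approx}
Z=\kappa f+c_1+\mathcal E,
\end{equation}
where $c_1$ is constant and $\mathcal E$ has mean square $O(\kappa^6/q)=O(\varepsilon^2)$. Averaging shows that $c_1=O(\kappa^2)$. The mean of $f$ lies between $1/3$ and $1/2$, so $A$ and $A^*$ are not both empty. Moreover
\[\Pi:=(Z-c_1)(Z-c_1-\kappa)=\mathcal E(\mathcal E\pm\kappa)\]
has mean absolute value $O(\varepsilon)$. The same bound therefore holds on each of at least half of the $q+1$ orbits of $K^*$.

{\it Step 2: choice of an orbit.} Consider the lines $d(z+\F_q)$ for a fixed $z$. Put $\alpha=\N(d)$, $F(t)=\N(z+t)$ and $D=-\operatorname{disc}F$. The element $z'=(z-z^q)(z-z^{q^2})$ has norm $D$, and $\Tr(z^i/z')=0,0,1$ for $i=0,1,2$. So the planes $[1;b]$ on the line are given by $b=(z+t)/(dz')$, $t\in\F_q$. Hence $Z$ is the total number of roots in $\F_q$ of the cubics
\[F(t)-y/\alpha\quad(y\in A),\qquad F(t)-\beta D\alpha\quad(\beta\in A^*).\]
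We divide these cubics into {\it blocks}, and find their branch points $\alpha\ne0,\infty$.

If $p\ne3$, we may normalize $z$ so that $F=t^3+e_1t+e_0$. Each value of $e_1^3/e_0^2$ occurs for at most six orbits, and we discard those with $e_1=0$. The critical values $c_\pm$ of $F$ have sum $2e_0$ and product $D/27$. They coincide if $p=2$; otherwise $c_+/c_-$ determines $e_1^3/e_0^2$. Label the cubics by $\gamma=y$ and $\gamma=1/(27\beta)$, respectively. The branch points are then $\gamma/c_\pm$. A block consists of the one or two cubics with a given label.

If $p=3$, on all orbits but one we may take $F=t^3+t^2+e_0$, each $e_0$ occurring at most three times. Then $D=e_0$, and the branch points are $y/e_0$ and $1/\beta$. Each cubic forms its own block.

After discarding $O(\kappa^4)=O(\sqrt q)$ orbits, different blocks have no common branch point in $\overline\F_q^{\,*}$. Fix a remaining orbit on which $|\Pi|$ has mean $O(\varepsilon)$.

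{\it Step 3: the blocks are independent.} At each of its branch points a cubic has a double and a simple root, so its geometric Galois group is $S_3$. Let $\Gamma$ be the geometric Galois group of a block, and let $R$ count the roots fixed by a uniform element of its Frobenius coset. There are three cases.
\begin{enumerate}[(a)]
\item For a single cubic, $R$ takes the values $0,1,3$.
\item For a pair with $q\equiv2\pmod3$, the proof of Theorem~\ref{allq} and Result~\ref{cheb} give $R\in\{1,4\}$. Both values occur, as the mean is $2$. The two permutations have opposite signs on the coset, and hence equal signs on $\Gamma$.
\item For a pair with $q\equiv1\pmod3$, note that $q$ is odd by (iii). The discriminant of $F-y$ is $-27(y-c_+)(y-c_-)$, so the two discriminants have ratio $c_+c_-(\alpha/\gamma)^2$. This is a square, since $-3$ and $\operatorname{disc}F$ are squares. The signs therefore agree. Thus $R=2$ on odd elements, while on even ones $R\in\{0,3,6\}$ with mean $2$. So $R$ takes at least three values.
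\end{enumerate}
In each case $\Gamma$ is generalized dihedral of twice odd order, and is generated by the conjugates of any odd element. Inertia at a branch point of the block contains such an element, and acts trivially on all cubics outside the block. So $\Gamma$ is a direct factor of the geometric group of any larger collection of our cubics. On the Frobenius coset, $R$ is therefore independent of the other root counts.

{\it Step 4: conclusion.} Write $Z=X+Y$, where $X$ is the contribution of two blocks, or of the only block if there is just one. Unless there is a single block and it has type (b), $X$ takes at least three values on the Frobenius coset. There is then a function $\Psi$ of $X$ such that $\Psi$, $X\Psi$ and $X^2\Psi$ have means $0$, $0$ and $1$ on that coset. Only finitely many distributions of $X$ are possible, so we may take $\Psi=O(1)$.

Expand $\Pi\Psi$, writing $Y$ as a sum of root counts. Each term involves at most six cubics, and the coefficients have total absolute value $O(\kappa^4)$. By Step 3 and Result~\ref{cheb}, the mean of $\Pi\Psi$ over $\alpha$ is $1+O(\varepsilon)$. This contradicts the choice of the orbit.

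Hence $q\equiv2\pmod3$ and $Z=3f'+1$, where $f'$ is the characteristic function of the image of the class of Theorem~\ref{allq} under an element of $K^*$. That class is reduced. On the generic lines with $|\mathcal E|<1$, equation \eqref{approx} makes $f'$ a nondecreasing function of $f$. These are all but a proportion $O(\varepsilon^2)$ of the generic lines, so $f'$ is not constant on them, and $f'=f$ there. By Lemma~\ref{distance}, $f'=f$ everywhere. By (ii), the class of \cite{FMRXZ} also satisfies the hypothesis for this $q$, so it is an image of the same class.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} shows that, among $C$-invariant classes, the construction of \cite{FMRXZ} has the least possible parameter and is isolated. It also shows that this group yields only trivial classes when $q\equiv4,7\pmod{12}$.

We have not been able to remove the hypothesis on the group: it remains open whether every nontrivial class has $x\ge(1/3-o(1))q^2$. Nor have we found a nontrivial class for $q=4^k$ with $k\geq2$, where Theorem~\ref{allq} gives only a multiset. For the values of $q$ outside Theorem~\ref{main}(iii), the admissible sets of size $q/2+O(q^{7/8})$ remain to be listed.

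\section*{Appendix: Proof of Proposition~\ref{val}}

The argument is in the spirit of the computation of invariant factors in \cite{CSX}. Write $\chi=\omega^k$ with $0<k<q-1$, and put $\mu_i=\mu_i(\chi)$, $H=n_\chi(\frac23,1)$ and $\xi=\bar\chi\circ\N$. No $\mu_i$ equals $\frac13$ or $\frac23$.

For $a\in K^*/\F_q^*$, let $S(a)$ be the sum of $\xi(u)$ over the $u$ with $\Tr(u)=1$ and $\Tr(au)=0$. This set is empty for $a=1$. Otherwise it is a generic line, and every $K^*$-orbit of generic lines is represented. So we need $\min_av(S(a))$. As $p\nmid\theta$, this is the least valuation of
\[T(\rho)=\sum_a\rho(a)S(a)=\sum_{\Tr(u)=1}\xi\bar\rho(u)\sum_{\Tr(a)=0}\rho(a),\]
where $\rho$ runs through the characters of $K^*/\F_q^*$. Grouping the terms of a Gauss sum by their trace shows that the first factor is $G_{q^3}(\xi\bar\rho)/G_q(\bar\chi^3)$. Likewise the second is $G_{q^3}(\rho)/q$ if $\rho\ne1$, and it is $q+1$ if $\rho=1$.

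By Result~\ref{stick}, $v(T(1))=\sum_i\lfloor3\mu_i\rfloor\ge H$. Let $\Omega$ be the Teichm\"uller character of $K$, so that $\xi=\Omega^{-k\theta}$. Write $\rho\neq1$ as $\Omega^{-m}$ with $q-1\mid m$, and put $y_l=\langle p^lm/(q^3-1)\rangle$ for $l\in\mathbb Z/3n$. Then
\[v(T(\rho))=\sum_l\big(y_l+\langle\mu_l-y_l\rangle\big)-\sum_i\langle3\mu_i\rangle-n=H-n_\chi(0,\tfrac13)+|\{l:y_l>\mu_l\}|.\]
Each sum $y_i+y_{i+n}+y_{i+2n}$ is a positive integer, so one of its terms exceeds $\mu_i$ when $\mu_i<\frac13$. Hence $v(T(\rho))\ge H$.

It remains to attain $H$. If all $\mu_i<\frac13$, take $\rho=1$. Otherwise, since $S_z(\chi^p)=S_{z^p}(\chi)$, we may assume that $\mu_0>\frac13$. Put
\[k_i=\lfloor p\mu_i\rfloor,\qquad e_i=\lfloor p\langle3\mu_i\rangle\rfloor=3k_i-p\lfloor3\mu_i\rfloor+\lfloor3\mu_{i+1}\rfloor,\qquad t_i=\max(1,\lfloor3\mu_i\rfloor).\]
For $l\in\mathbb Z/3n$, let $b_l=1$ if $0\le l<n$ and $\mu_l<\frac13$, and let $b_l=0$ otherwise. The numbers $D_l=k_l+pb_l-b_{l+1}$ are nonnegative, because $k_l=0$ and $b_{l+1}=1$ imply $b_l=1$. Also
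\[\sum_{l\equiv i\ (\mathrm{mod}\ n)}D_l=e_i+(pt_i-t_{i+1}),\]
and both summands on the right are nonnegative. We can therefore write $D_l=d_l+d_l'$ with nonnegative integers such that
\[\sum_{l\equiv i}d_l=pt_i-t_{i+1},\qquad\sum_{l\equiv i}d_l'=e_i.\]
Clearly $d_l'\le p-1$. If $b_l=0$, then $d_l\le k_l\le p-1$; if $b_l=1$, then $t_l=1$ and again $d_l\le p-1$. So these are the base $p$ digits of
\[m=\sum_{l=0}^{3n-1}d_lp^{3n-1-l},\qquad m'=\sum_{l=0}^{3n-1}d_l'p^{3n-1-l}.\]
Telescoping gives $m+m'=k\theta$ and $q-1\mid m$. The digit sums of $m$ and $m'$ are $(p-1)(n+H)$ and $(p-1)\sum_i\langle3\mu_i\rangle$. In particular $\rho=\Omega^{-m}$ is nontrivial, and Result~\ref{stick} gives $v(T(\rho))=H$. \qed

\end{document}
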